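# Density of Genealogies under Additive Selection in the Space of Random Ultrametric Measure Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The genealogy of a large population can be described by an ultrametric measure space. Depperschmidt, Greven and Pfaffelhuber constructed the tree-valued Fleming-Viot process with mutation and selection, and took a first step towards showing that additive (haploid, frequency-independent) selection shortens genealogical distances. Here, we show that this is false for general finite type sets, and that no other closed condition can take its place. More precisely, the equilibrium laws of these processes are dense in the set of *all* probability measures on ultrametric measure spaces, equipped with the Gromov-Prohorov metric. This holds even if all mutation rates are positive and the fitness takes only two values.

As a complement, we prove that with two types the distance of two individuals is stochastically bounded by the neutral one, also if mutation and selection depend on time. With four types, this is no longer true.

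## 1 Introduction

Genealogies of large populations are among the main applications of metric measure spaces in probability. The distance of two individuals is the time back to their most recent common ancestor, and the measure is used for sampling. Greven, Pfaffelhuber and Winter introduced the Gromov-weak topology and the Gromov-Prohorov metric for such spaces in [GPW09], and Löhr [Löh13] identified this metric with one of Gromov's box metrics [Gro99]. On this state space, tree-valued Fleming-Viot processes were constructed in [GPW13] for the neutral case, and by Depperschmidt, Greven and Pfaffelhuber [DGP12] in the presence of mutation and selection.

A basic question is what selection does to the tree. In the neutral equilibrium, the tree is Kingman's coalescent, and the distance of two individuals is exponential with mean one. Selection is *additive* if the fitness of an individual depends only on its own type. Such selection is commonly expected to shorten genealogies, as selective sweeps [MSH74] and background selection [CMC93] do. Long genealogies are taken as a sign of balancing selection, caused by overdominance or frequency dependence. In [DGP12], an expansion for two types and weak selection is given as a first step towards a proof that distances are shorter under selection. Grieshammer [Gri18] treats two types and arbitrary selection strength.

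Here, we show that the expectation fails for general finite type sets. In fact, *every* random ultrametric measure space is a limit in distribution of equilibrium genealogies under mutation and additive selection (Theorem 3.1). In particular, two typical individuals can be arbitrarily far apart. Moreover, an inequality between expectations of bounded continuous functions holds for all these genealogies only if it holds for all random ultrametric measure spaces.

The reason is the following. Mutation and additive selection act linearly on the unnormalised masses of the types. Genetic drift is not linear, because a type dies out quickly when the rest of the population is much larger. Therefore, the survival of one rare type can be used to test the frequency of a common type, and the result can decide the survival of a second rare type. This gives an advantage to being rare. It can be made arbitrarily strong while the common types experience almost no additional drift.

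In the next section, we recall the metric and the dynamics, introduce the operations from which our models are built, and discuss related work. The third section proves the density theorem. In the last section, we show that two types cannot lengthen the genealogy.

## 2 Metrics and dynamics on the space of ultrametric measure spaces

### Gromov-Prohorov metric

A *metric measure space* is a complete, separable metric space $(U,r)$ with a Borel probability measure $\mu$. Two of them are identified if there is a measure preserving isometry between the supports. Let $\mathbb U$ be the set of those for which $r$ is an ultrametric.

The Gromov-Prohorov metric $d_{\rm GP}\le 1$ makes $\mathbb U$ a Polish space. Convergence in it is equivalent to convergence in law of the distance matrix of every finite i.i.d. sample [GPW09]. Finite spaces with rational distances are dense.

By [Löh13, Thm. 3.1], $d_{\rm GP}=\frac12\underline\Box_{1/2}$. Parametrising a coupling by $[0,1]$, we obtain the form in which we use this. If a coupling of $\mu$ and $\mu'$ gives mass at least $1-\varepsilon$ to a set $G$, and

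$$|r(u,v)-r'(u',v')|\le 2\varepsilon\qquad\text{for all }(u,u'),(v,v')\in G, \tag{2.1}$$

then the Gromov-Prohorov distance of the two spaces is at most $\varepsilon$.

### Fleming-Viot dynamics

**Definition 2.1** (Model, schedule). A *model* consists of a finite type set $I$, mutation rates $q_{ij}\ge0$ for $i\ne j$, and fitness values $f_i\ge0$. A *schedule* is a model whose rates and fitness values are piecewise constant functions of time.

In the associated Moran process with $N$ individuals, every pair resamples at rate one: one of the two, chosen at random, is replaced by an offspring of the other. Every individual of type $i$ mutates to $j$ at rate $q_{ij}$, and replaces each other individual by an offspring at rate $f_i/N$. We measure distance as the time back to the most recent common ancestor, which is half the distance used in [DGP12].

We use the following known facts.

1. As $N\to\infty$, the genealogies, marked by the types, converge to a Markov process $\mathcal U_t=(U_t,r_t,\mu_t)$, the *tree-valued Fleming-Viot process* [DGP12]. Here $\mu_t$ is a probability measure on $U_t\times I$. Forgetting the types gives an element of $\mathbb U$. Schedules are treated by concatenation.

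2. The type frequencies $p_t$ form the Wright-Fisher diffusion with covariation $p_i(\mathbf 1_{i=j}-p_j)\,dt$ and drift
$$b_j(p)=\sum_{i\ne j}(p_iq_{ij}-p_jq_{ji})+p_j\Big(f_j-\sum_ip_if_i\Big).$$
It is a Feller process with well-posed martingale problem [Eth76, EK86]. Hence, by tightness and uniqueness, continuous semimartingales $p^n$ with this covariation converge to it in law if their initial states converge and their drifts $b^n_t$ are uniformly bounded with $\mathbb E\int_0^T|b^n_t-b(t,p^n_t)|\,dt\to0$ for all $T$.

3. If a model has $q_{ij}>0$ for all $i\neq j$, the type frequencies have a unique equilibrium [EK98], and so has $\mathcal U_t$ [DGP12]. We denote the equilibrium law of the unmarked space by $\Pi(I,q,f)$.

### Neutral labels

Distances can be read off from a finite-dimensional diffusion. At a time $s$, give every individual an independent, fair sign. The sign is inherited and has no influence on the dynamics.

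The frequencies $x_t(i,\pm)$ then form a Wright-Fisher diffusion on $I\times\{\pm\}$, started at time $s$ in $x_s(i,\pm)=p_s(i)/2$. For $A\subseteq I$, put
$$\nu_t(A):=\sum_{i\in A}\big(x_t(i,+)-x_t(i,-)\big).$$
Let $\mu_t^2(A,B;\,\cdot\,)$ be the restriction of $\mu_t^{\otimes2}$ to pairs with types in $A\times B$. For $t>s$,

$$\mathbb E\,\mu_t^2(A,B;\,r_t<t-s)\;\le\;\mathbb E\big[\nu_t(A)\nu_t(B)\big]\;\le\;\mathbb E\,\mu_t^2(A,B;\,r_t\le t-s). \tag{2.2}$$

Indeed, in the Moran process the product of two signs has conditional mean one if the individuals have the same ancestor at time $s$, and zero otherwise. Now (2.2) follows from the portmanteau theorem.

### Programs and fast kernels

Fix a finite type set $S$, and let $\Delta$ be the simplex of probability vectors on $S\times\{\pm\}$. For $x\in\Delta$, write $x_i:=(x(i,+),x(i,-))$ and $p_i:=x(i,+)+x(i,-)$. We identify a non-zero, non-negative vector with its normalisation.

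**Definition 2.2** (Program). A *program* is a finite sequence of instructions of three kinds.

- A *selection pulse* of strength $a\ge0$ multiplies one $x_i$ by $e^a$.
- A *mutation pulse* of strength $a\geq0$ moves the fraction $1-e^{-a}$ of one $x_i$ to another $x_j$.
- A *wait* runs the Wright-Fisher diffusion without mutation and selection for a given time.

The *duration* of a program is the sum of its waiting times.

Every program defines a Feller kernel on $\Delta$. Its instructions are fixed in advance and do not depend on the state.

**Definition 2.3** (Fast kernel). Let $O\subseteq\Delta$ be open, and $K$ a weakly continuous probability kernel from $O$ to $\Delta$. We call $K$ *fast* if there are programs with durations tending to zero whose kernels $K_n$ converge to $K$ in the Prohorov metric, uniformly on compact subsets of $O$. A continuous map is fast if the corresponding deterministic kernel is.

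Locally uniform limits of fast kernels are fast. The convergence in the definition is equivalent to $K_n(x_n)\to K(x)$ whenever $x_n\to x\in O$. Therefore, a composition of fast kernels is fast if each of them almost surely maps into the domain of the next.

**Remark 2.4** (Linear operations). The following maps are fast.

- *Scaling* $x_i$ by $c>0$. For $c<1$, apply selection pulses to all other types.
- *Copying*, i.e. adding $cx_i$ to $x_j$. Scale $x_i$ by $1+c$ and move the fraction $c/(1+c)$ to $j$.
- *Erasing* a set of types, on the open set where the other types have positive mass. Scale by $c\to0$.
- *Moving* all of $x_i$ to $x_j$. Let the strength of a mutation pulse tend to infinity.

### Related results

1. For two types, the effect of weak selection on genealogical distances is computed in [DGP12] and by Huss and Pfaffelhuber [HP20]. The stochastic comparison with the neutral case for constant coefficients is due to [Gri18]. Theorem 4.1 extends it to time-dependent coefficients.
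2. Strong additive selection can produce genealogies other than Kingman's, such as coalescents with multiple mergers [DS05] and the Bolthausen-Sznitman coalescent [Sch17]. These are shorter than the neutral genealogy.
3. Strong balancing selection divides a population into demes of almost constant size, see [KDH88, BES04]. We use this picture in the proof of Theorem 3.1. The new point is that additive selection can produce it.
4. In ecology, it is known that several species can coexist on one limiting factor if they make it fluctuate [AM80]. Lemma 3.3 is similar in spirit, with the strength of genetic drift as the fluctuating factor.

## 3 Density of the equilibrium genealogies

**Theorem 3.1.** *The laws $\Pi(I,q,f)$, where $I$ is finite, all mutation rates are positive, and $f$ takes at most two values, are weakly dense in the set of all probability measures on $\mathbb U$.*

*Proof.* It is enough to approximate $\frac1J\sum_{j=1}^J\delta_{\mathcal Y_j}$, where the $\mathcal Y_j\in\mathbb U$ are finite, have rational distances, and have measures of full support. Fix $\varepsilon>0$, and $h>0$ such that all these distances are multiples of $h$. Both numbers can be taken arbitrarily small. We construct models with equilibrium laws $\Pi_n$ such that

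$$\limsup_{n\to\infty}\Big|\int\Phi\,d\Pi_n-\frac1J\sum_{j}\Phi(\mathcal Y_j)\Big|\le 3h+2\varepsilon \tag{3.1}$$

for every $1$-Lipschitz function $\Phi$ on $\mathbb U$. This implies the theorem. Three lemmas used on the way are proved afterwards.

Choose integers $H\geq1$ and $L>H+1$ such that $Hh$ bounds all diameters and $(H+1)/L\le\varepsilon$. Put $\tau_0:=Lh$. In the first three steps, $\mathcal Y=(Y,d,w)$ is one of the $\mathcal Y_j$.

**1. A measure of the error.** For $0\le k\le H$, call the closed balls of radius $kh$ in $Y$ the *vertices of level $k$*. Let $V$ be the disjoint union of the levels, and identify level zero with $Y$. Level $H$ consists of one vertex $o$.

Let $\pi\colon V\to V$ send a ball to the ball of the next level containing it, with $\pi(o)=o$. For $a,b\in Y$, the integer $k_{ab}:=d(a,b)/h$ is the smallest $k$ with $\pi^k(a)=\pi^k(b)$.

Choose one type set $S$ that contains $V$ for every $\mathcal Y_j$, and two further types. Extend $w$ by zero to $S$. For a space $\mathcal U=(U,r,\mu)$ with types in $S$ and type frequencies $p$, define
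$$\operatorname{err}(\mathcal U):=\sum_{i\in S}|p(i)-w(i)|+\sum_{a,b\in Y}\mu^2\big(a,b;\ |r-d(a,b)|>2h\big).$$
By Lemma 3.4, there is an $\eta>0$ such that $\operatorname{err}(\mathcal U)\le\eta$ implies $d_{\rm GP}(\mathcal U,\mathcal Y)\le3h$.

For $(H+1)h\le t<\tau_0$, let $C_k(t;a,b):=\mathbb E[\nu_t(a)\nu_t(b)]$, where the labels are attached at time $(\lfloor t/h\rfloor-k)h$. Put
$$\begin{aligned}\mathcal E(t):={}&\mathbb E\sum_{i\in S}|p_t(i)-w(i)|+\sum_{a,b\in Y}\Big(\mathbb E[p_t(a)p_t(b)]-C_{k_{ab}+1}(t;a,b)\Big)\\&+\sum_{a,b\in Y,\ a\ne b}C_{k_{ab}-1}(t;a,b).\end{aligned}$$
By (2.2), the second sum bounds the expected mass of the pairs that are more than $2h$ too far apart, and the third bounds that of the pairs that are more than $2h$ too close. Thus $\mathbb E\operatorname{err}(\mathcal U_t)\le\mathcal E(t)$ for almost every $t$, and

$$\mathbb E\,d_{\rm GP}(\mathcal U_t,\mathcal Y)\le 3h+\mathcal E(t)/\eta. \tag{3.2}$$

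Note that $\mathcal E(t)$ depends only on the labelled frequencies.

**2. An ideal episode.** For small $\gamma>0$, define a probability vector $m$ on $V$ by $m_i:=\gamma$ for $i\notin Y$ and $m_a:=(1-\gamma|V\setminus Y|)\,w(a)$ for $a\in Y$. Consider the following three maps.

- *Start:* move all types to $o$, and copy $o$ to the other types of $V$ so that $p=m$.
- *Shift:* for the levels $0,\dots,H-1$ in this order, erase each vertex $i$ and copy $\pi(i)$ to it.
- *Reset:* erase the types outside $V$, and replace $x_i$ by $m_ix_i/p_i$ for $i\in V$.

The start is fast on $\Delta$ by Remark 2.4. The other two are fast on the set where $p_i>0$ for all $i\in V$, by Remark 2.4 and Lemma 3.3.

Let $\delta$ be such that $h/\delta$ is an integer. In an *ideal episode*, we apply the start at time $0$, the shift at the positive multiples of $h$, and the reset at the positive multiples of $\delta$ (after the shift, if there is one). We wait in between, and end at time $\tau_0$. Labels attached at a multiple of $h$ are attached before the maps at that time. The episode *fails*, and is stopped, if some $p_i$, $i\in V$, leaves $(m_i/2,2m_i)$ during a wait.

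Every wait starts from $p=m$, and the Burkholder-Davis-Gundy inequality bounds the fourth moment of $\sup|p-m|$ during it by $C\delta^2$. There are $\tau_0/\delta$ waits. Hence $\sup_t|p_t-m|\to0$ in probability as $\delta\to0$, and the probability of failure tends to zero.

Let $y_i:=\nu(i)/p_i\in[-1,1]$ for $i\in V$. The reset does not change $y$, and the shift replaces $y_i$ by $y_{\pi(i)}$. By Itô's formula, during a wait the $y_i$ are martingales with
$$d\langle y_i,y_j\rangle=\mathbf 1_{i=j}\,\frac{1-y_i^2}{p_i}\,dt.$$
Between two shifts and up to failure, $y_iy_j$ for $i\ne j$ and $(1-y_i^2)\exp(\int dt/p_i)$ are therefore bounded martingales. In the limit $\delta\to0$, it follows that between two shifts $\mathbb E[y_iy_j]$ is constant for $i\ne j$, while $\mathbb E[1-y_i^2]$ decays exponentially at rate $1/m_i$.

Attaching labels sets $y=0$. We follow $\mathbb E[y_ay_b]$ back through the shifts, in this limit.

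- For $a\neq b$ and $k\le k_{ab}-1$, we have $\pi^k(a)\ne\pi^k(b)$. Hence $C_{k_{ab}-1}(t;a,b)=0$.
- For $k=k_{ab}+1$, the vertices $\pi^k(a)$ and $\pi^k(b)$ coincide and have mass $\gamma$. Since $1-\mathbb E[y_iy_j]$ does not increase between shifts, $C_{k_{ab}+1}(t;a,b)\ge m_am_b(1-e^{-h/\gamma})$.

The limit of $\mathcal E(t)$ is thus at most $2\gamma|V|+e^{-h/\gamma}$, for every initial state. Choosing first $\gamma$ and then $\delta$ small, we make both the time average of $\mathcal E$ and the probability of failure as small as we wish.

**3. A periodic schedule.** Replace the fast maps by approximating programs, and take their durations out of the subsequent waits. For $t\notin\delta\mathbb N$, the labelled frequencies at time $t$ converge in law to those of the ideal episode, up to the probability of failure. This holds along every convergent sequence of initial states, and hence uniformly in the initial state. Fix a sufficiently good approximation. It is a single program of duration $\tau_0$ that ends with a wait.

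Next, replace each pulse of strength $a$ by a time interval of length $a/\sigma$, again taken out of the next wait. For a selection pulse, put $f_i=\sigma$ on this interval, and for a mutation pulse, put $q_{ij}=\sigma$. All other coefficients vanish.

After a time change by $\sigma$, the drift is the Lipschitz vector field whose time-$a$ flow is the pulse, and the martingale part has variance $O(1/\sigma)$. By Gronwall's lemma, the effect of the interval converges uniformly to the pulse as $\sigma\to\infty$.

For large $\sigma$, we obtain a schedule on $[0,\tau_0]$, with fitness values in $\{0,\sigma\}$, such that

$$\frac1{\tau_0}\int_{(H+1)h}^{\tau_0}\mathcal E(t)\,dt\le\varepsilon\eta\qquad\text{for every initial state.} \tag{3.3}$$

Do this for all $\mathcal Y_j$ with the same $\sigma$. Concatenate the $J$ episodes, and extend the result with period $\tau:=J\tau_0$. Denote the coefficients by $q_{ij}(\theta)$ and $f_i(\theta)$ for $\theta\in\mathbb R/\tau\mathbb Z$.

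**4. A time-homogeneous model.** We make the phase $\theta$ part of the type. Let
$$I_n:=\big(\tfrac\tau n\mathbb Z/\tau\mathbb Z\big)\times S.$$
The type $(\theta,i)$ has fitness $f_i(\theta)$. It mutates to $(\theta+\tau/n,i)$ at rate $n/\tau$, and to $(\theta,j)$ at rate $q_{ij}(\theta)$. In addition, every type mutates to every other type at rate $n^{-2}$. This model has the form required in the theorem. Let $\mathcal U^n$ be its tree-valued process and $\Pi_n$ its equilibrium law.

Put $\rho(\theta):=1-\cos(2\pi\theta/\tau)$. We measure the spread of the phases in a state by
$$\Lambda:=\iint\rho(\theta-\theta')\,d\mu\,d\mu.$$
Consider any deterministic initial states with $\Lambda\to0$ as $n\to\infty$. Along a subsequence, their $S$-marginals converge, and there is a $\theta_*$ with $\int\rho(\theta-\theta_*)\,d\mu^n_0\to0$.

Let $G_t:=\int\rho(\theta-\theta_*-t)\,d\mu_t^n$. By Taylor's formula, the steps of the phase cancel the time derivative up to $O(1/n)$. The additional mutations contribute $O(1/n)$, and selection contributes at most $\sigma G_t$. So
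$$\tfrac{d}{dt}\mathbb EG_t\le\sigma\,\mathbb EG_t+C/n,$$
and $\mathbb EG_t\to0$ for every $t$.

The frequencies on $S$, with or without labels, have the Wright-Fisher covariation and bounded drift. The phases concentrate at $\theta_*+t$. Hence, for almost every $t$, the difference between this drift and that of the periodic schedule at phase $\theta_*+t$ tends to zero in $L^1$. The labelled frequencies on $S$ therefore converge in law to those of the periodic schedule, shifted by $\theta_*$. In particular, the quantities $\mathcal E$ converge. Inequality (3.2) applies to $\mathcal U^n$, with the types projected to $S$.

For $t\in[\tau,2\tau]$, let $j(t)$ be the index of the episode containing $\theta_*+t$. This episode began at a non-negative time. By the Markov property, (3.2), (3.3) and $(H+1)/L\le\varepsilon$,
$$\limsup_{n\to\infty}\frac1\tau\int_\tau^{2\tau}\mathbb E\,d_{\rm GP}(\mathcal U_t^n,\mathcal Y_{j(t)})\,dt\le3h+2\varepsilon.$$
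Every index is taken during a fraction $1/J$ of the time. Consequently,

$$\limsup_{n\to\infty}\Big|\frac1\tau\int_\tau^{2\tau}\mathbb E\,\Phi(\mathcal U^n_t)\,dt-\frac1J\sum_j\Phi(\mathcal Y_j)\Big|\le3h+2\varepsilon. \tag{3.4}$$

This statement does not involve $\theta_*$, so it holds for every sequence of initial states with $\Lambda\to0$. In equilibrium, $\Lambda\to0$ in probability by Lemma 3.5. Thus (3.4) also holds for the stationary processes, and for these it is (3.1). ∎

**Corollary 3.2.** *Let $(R_{kl})_{k,l\in\mathbb N}$ be an exchangeable random ultrametric on $\mathbb N$, with zero distances allowed. There are models as in Theorem 3.1 such that the distance matrix of every finite sample from the equilibrium converges in law to the corresponding submatrix of $R$.*

*In particular, for all $T,\varepsilon>0$ there is such a model in which two sampled individuals have distance greater than $T$ with probability at least $1-\varepsilon$.*

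*Proof.* Equip $\{1,\dots,K\}$ with $R$ and the uniform distribution. This defines a random element of $\mathbb U$. The law of the distance matrix of an $n$-sample from it is within $n^2/K$ of that of $(R_{kl})_{k,l\le n}$ in total variation. Apply the theorem and let $K\to\infty$. For the last claim, take $R_{kl}=2T$ for $k\ne l$. ∎

It remains to prove the three lemmas. The first contains the main idea.

**Lemma 3.3.** *Let $V\subseteq S$ with $|S\setminus V|\ge2$, and let $m$ be a strictly positive probability vector on $V$. The reset is fast on $\{x: p_i>0\text{ for all }i\in V\}$.*

*Proof.* **1. Drift acting on one type only.** Fix $j\in S$ and $v>0$. On $\{p_j<1\}$, define a kernel $W_j^v$ as follows. It leaves $x_i$ unchanged for $i\ne j$. It runs the two coordinates of $x_j$ for time $v$ as independent Feller diffusions
$$dz=\sqrt{cz}\,dB,\qquad c:=\sum_{i\ne j}p_i.$$
We show that $W_j^v$ is fast. Scale $x_j$ by $\epsilon$, wait for time $\epsilon v$, and scale $x_j$ by $1/\epsilon$.

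Let $X$ be the normalised state during the wait. The processes $Z_\pm(t):=\epsilon^{-1}X_{\epsilon t}(j,\pm)$ are martingales with covariation $Z_l(\mathbf 1_{l=l'}-\epsilon Z_{l'})\,dt$. As $\epsilon\to0$ and the initial states converge to $x$, they converge to independent solutions of $dZ=\sqrt Z\,dB$, started in $x_j/c$. The other coordinates converge to the constants $x_i/c$. Multiplying by $c$ gives $W_j^v$.

Recall that the Feller diffusion started in $z$ has, at time $v$, mean $z$ and variance $cvz$. Its value is the sum of a Poisson number, with mean $2z/(cv)$, of independent exponential variables with mean $cv/2$. The same holds for the sum of the two coordinates.

**2. A test.** Fix $i\in V$ and $\lambda,\beta>0$. Let $B_i$ be the kernel that erases the types outside $V$, normalises, and then multiplies $x_i$ by $1+\beta$ with probability $e^{-\lambda p_i}$. We show that $B_i$ is fast on the set where $V$ has positive mass.

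Let $*$ and $\dagger$ be two types outside $V$. After erasing and normalising, perform the following fast operations, with a parameter $\kappa>0$. We describe them in unnormalised masses.

1. Copy $\lambda x_i$ to $*$ and apply $W_*^2$. Call the resulting mass of this type $\xi$.
2. Scale $x_*$ by $\kappa^2$, copy $\beta x_i$ to $\dagger$, and apply $W_\dagger^{1/\kappa}$.
3. Erase $*$ and move $x_\dagger$ to $i$.

In the first operation $c=1$. Hence $\mathbb P(\xi=0)=e^{-\lambda p_i}$ and $\mathbb P(0<\xi\le\kappa^{-1/2})\le\kappa^{-1/2}$.

In the second operation $c=1+\kappa^2\xi$. If $\xi=0$, the coordinates of $x_\dagger$ have mean $\beta x_i$ and variance at most $\beta/\kappa$. If $\xi>\kappa^{-1/2}$, the probability that $x_\dagger\ne0$ is at most $2\beta/(\kappa\xi)\le2\beta\kappa^{-1/2}$.

As $\kappa\to\infty$, the composition therefore converges uniformly to $B_i$.

**3. Repeating the test.** Apply $B_i$ with $\lambda=1/m_i$ for all $i\in V$ in turn. Once the types outside $V$ are erased, such a round changes the normalised state by $O(\beta)$. The mean change is $\beta F(x)+O(\beta^2)$, where
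$$F(x)_i:=x_i\Big(e^{-p_i/m_i}-\sum_{j\in V}p_je^{-p_j/m_j}\Big).$$
Perform $\lfloor v/\beta\rfloor$ rounds and let $\beta\to0$. The accumulated martingale part has variance $O(\beta)$, and $F$ is Lipschitz. By Gronwall's lemma, the kernels converge uniformly to the erasure followed by the time-$v$ flow of $F$. This map is therefore fast.

The flow preserves each $x_i/p_i$, and
$$\frac d{dv}\sum_{i\in V}m_i\log p_i=\sum_{i\in V}(m_i-p_i)\big(e^{-p_i/m_i}-e^{-1}\big).$$
The right-hand side is strictly positive unless $p=m$. The superlevel sets of $\sum m_i\log p_i$ are compact subsets of the open simplex on $V$. Hence $p\to m$ as $v\to\infty$, locally uniformly, and the fast maps converge to the reset. ∎

**Lemma 3.4.** *There is an $\eta>0$, depending only on $\mathcal Y$ and $h$, such that $\operatorname{err}(\mathcal U)\le\eta$ implies $d_{\rm GP}(\mathcal U,\mathcal Y)\le3h$.*

*Proof.* Independently for each $a\in Y$, sample $u_a$ from $\mu$ conditioned on type $a$. Let $G_a$ be the set of points of type $a$ within distance $2h$ of $u_a$.

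As $\eta\to0$, the probability that $|r(u_a,u_b)-d(a,b)|\le2h$ for all $a\ne b$ tends to one, and $\mathbb E\sum_a|\mu(G_a)-w(a)|$ tends to zero. For small $\eta$, we can thus fix points $u_a$ with the first property and $\sum_a|\mu(G_a)-w(a)|\le3h$.

Some coupling of $\mu$ and $w$ then gives mass at least $1-3h$ to $G:=\bigcup_aG_a\times\{a\}$. By the triangle inequality, (2.1) holds on $G$ with $\varepsilon=3h$. ∎

**Lemma 3.5.** *In the equilibrium of the model on $I_n$, we have $\mathbb E\Lambda\to0$ as $n\to\infty$.*

*Proof.* Constants do not depend on $n$ or on the initial state. Resampling decreases $\mathbb E\Lambda_t$, mutation contributes $O(1/n)$ to the drift of $\Lambda_t$, and selection contributes at most $2\sigma\Lambda_t$. Therefore

$$\mathbb E\Lambda_t\le e^{2\sigma t}(\Lambda_0+Ct/n). \tag{3.5}$$

Let $\mathbb P^0$ be the law with the same mutation rates but without selection. Under $\mathbb P^0$, the genealogy is Kingman's coalescent, and the mutations along it are independent. With a probability $c>0$, the whole population at time $1$ descends from one individual at time $0$.

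Given such a genealogy, the phases of two individuals differ by the difference of two independent increments over a common time of at most one. So the conditional expectation of $\Lambda_1$ is at most $C/n$. For $A:=\{\Lambda_1\le n^{-1/2}\}$ and large $n$, we get $\mathbb P^0(A)\ge c/2$.

By Girsanov's theorem, the frequency process on $[0,1]$ with selection has density $D=\exp(M_1-\frac12\langle M\rangle_1)$ with respect to $\mathbb P^0$. Here $M$ is the martingale part of the mean fitness, so $\langle M\rangle_1\le\sigma^2$. The Cauchy-Schwarz inequality gives
$$\mathbb P^0(A)^2\le\mathbb P(A)\,\mathbb E^0[D^{-1}]\le e^{\sigma^2}\,\mathbb P(A).$$
Hence $\mathbb P(A)\ge c'>0$ for every initial state.

Stop at the first positive integer time at which $\Lambda\le n^{-1/2}$, and apply (3.5). Since $\Lambda\le2$, we obtain for every $k\in\mathbb N$
$$\mathbb E\Lambda_k\le2(1-c')^k+e^{2\sigma k}\big(n^{-1/2}+Ck/n\big).$$
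In equilibrium, the left-hand side does not depend on $k$. Let first $n\to\infty$ and then $k\to\infty$. ∎

**Remark 3.6.** The population size tends to infinity first. The number of types, the mutation rates and $\sigma$ are then taken very large, and we make no claim that these values are biologically realistic. We do not know whether Theorem 3.1 holds for reversible mutation. The proof also keeps lineages of small mass alive for later use, so it relies on the fact that $d_{\rm GP}$ ignores sets of small measure.

## 4 Comparison with the neutral genealogy for two types

One might suspect that long genealogies are caused merely by the periodic environment that the phase simulates. With two types, however, no time dependence can produce them. For a schedule started at time $0$, let $R_T$ be the distance of two individuals sampled independently at time $T$.

**Theorem 4.1.** *For every schedule with two types, every initial state and every $T>0$,*
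$$\mathbb P(R_T>T)\le e^{-T}.$$
*In particular, in the equilibrium of a model with two types, the distance of two individuals is stochastically bounded by the neutral one.*

*Proof.* Let $p$ be the frequency of type $1$ and $\bar p:=1-p$. With $s:=f_1-f_2$, its drift is
$$b(p)=q_{21}\bar p-q_{12}p+sp\bar p.$$
Primes denote derivatives in $p$. Attach labels at time $0$, and put $Z:=\nu(\{1,2\})$ and $D:=\nu(1)-pZ$. By (2.2), it is enough to show that $a(t):=\mathbb E[1-Z_t^2]$ satisfies $a(T)\le e^{-T}$. We may assume $a(T)>0$.

**1. A martingale.** By Itô's formula, $Z$ has drift $sD$, $D$ has drift $(b'-1)D$, and $d\langle D,p\rangle=(1-2p)D\,dt$. Let $g$ solve

$$-\partial_tg=\tfrac12p\bar p\,g''+(1-2p)g'-g+(bg)'+s,\qquad g(T,\cdot)=0. \tag{4.1}$$

On each interval with constant coefficients, the operator is a Wright-Fisher generator with polynomial inward drift, plus a polynomial potential. Wright-Fisher semigroups with such drift preserve $C^k[0,1]$ for every $k$ [Eth76], so $g$ is smooth in $p\in[0,1]$.

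By (4.1), $M_t:=Z_t+g(t,p_t)D_t$ is a martingale with $M_T=Z_T$. Thus $|M_t|\le1$, whatever the labelled state at time $t$. If the two types carry opposite signs, this says $|2(p+p\bar pg)-1|\le1$. Therefore

$$(1+\bar pg)(1-pg)\ge0. \tag{4.2}$$

**2. A maximum principle.** Put $\Theta:=g'+g^2$. Differentiating (4.1) and using $b''=-2s$ gives
$$-\partial_t\Theta=\tfrac12p\bar p\,\Theta''+\big(b+\tfrac32(1-2p)\big)\Theta'+c\,\Theta+g^2(1+\bar pg)(1-pg),$$
with the bounded coefficient
$$c:=2b'-3-(1-2p)g-p\bar p(\Theta-2g^2).$$
The drift points inwards, $\Theta(T,\cdot)=0$, and the last term is non-negative by (4.2). By the Feynman-Kac formula, $\Theta\ge0$.

**3. The variance of the martingale.** On $\{1,2\}\times\{\pm\}$, let $\xi$ be the sign and $\chi$ the indicator of type $1$. Variances and covariances refer to the current state $x_t$. We have $d\langle M\rangle=\operatorname{Var}(\psi)\,dt$, where
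$$\psi:=\xi+g\,(\chi-p)(\xi-Z)+g'D\chi.$$
Since $\xi^2=1$,
$$\operatorname{Cov}(\psi,\xi)=1-Z^2-2gZD+g'D^2=1-M^2+\Theta D^2\ge1-M^2.$$
Let $z(t):=\mathbb E[1-M_t^2]$. As $\operatorname{Var}(\xi)=1-Z^2$, the Cauchy-Schwarz inequality yields
$$z(t)^2\le a(t)\,\mathbb E\operatorname{Var}(\psi)=-a(t)\,\dot z(t).$$
We have $z(0)=1$ and $z(t)\ge z(T)=a(T)>0$. Hence $a>0$ on $[0,T]$, and integration gives
$$\frac1{a(T)}\ge1+\int_0^T\frac{dt}{a(t)}.$$
The same argument applies to every earlier terminal time. Gronwall's lemma now gives $1/a(T)\ge e^T$. ∎

**Proposition 4.2.** *For all $T,\varepsilon>0$, there is a schedule with four types such that $\mathbb P(R_T\ge T)\ge\frac12-\varepsilon$ for every initial state.*

*Proof.* Take $V=\{1,2\}$, $m=(\frac12,\frac12)$ and two further types. Use steps 2 and 3 of the proof of Theorem 3.1 without shifts, on a time interval longer than $T$ and with $T\notin\delta\mathbb N$. Attach labels at time $0$.

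In the limit $\delta\to0$ of the ideal episode, $\mathbb E[y_1y_2]=0$. Hence $\mathbb E[\nu_T(S)^2]=\frac14\mathbb E[y_1^2+y_2^2]\le\frac12$. A sufficiently good approximating schedule has $\mathbb E[\nu_T(S)^2]\le\frac12+\varepsilon$, and (2.2) gives the claim. ∎

**Remark 4.3.** We do not know whether Theorem 4.1 holds for three types.
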